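# Exact sample to sample statistics in steady fragmentation and agglomeration processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The steady state of agglomeration with a constant kernel, a source and a sink is solved exactly, at any volume. The cluster masses are distributed as independent geometric variables, one for each positive zero of a Bessel function. This gives the full counting statistics in every size interval, and an exact closure of the Smoluchowski equation. In intervals up to an octave wide, the ratio of variance to mean always lies between 3/4 and 1. For fragmentation with a homogeneous kernel and a Poisson source, the same ratio is determined, up to constants, for every homogeneity exponent $\beta$ and every width up to an octave. At fixed relative width, it stays bounded down the cascade if and only if $\beta<-2$.

Steady cascades of mass are usually described by the mean number $\bar N(x)$ of particles of size $x$. For binary fragmentation, fed at rate $J$ with particles of unit size, this obeys:

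$$2\int_x^\infty dy\,\alpha(y\to x,y-x)\bar N(y)-\bar N(x)\int_0^x dy\,\alpha(x\to y,x-y)+J\delta(x-1)=0. \qquad (1)$$

For agglomeration, with monomers fed at rate $J$ and each cluster removed at rate $r$, the mean field approximation reads:

$$\frac12\sum_{y=1}^{x-1}\alpha(y,x-y)\bar N(y)\bar N(x-y)-\bar N(x)\sum_{y\ge1}\alpha(x,y)\bar N(y)-r\bar N(x)+J\delta_{x1}=0. \qquad (2)$$

Neither equation says how far a single sample departs from the mean.

Following work of Esipov et al. on fragmentation [1], Olla [2] studied the fluctuation $n=N-\bar N$ through linear Langevin equations. From the singular part of the correlations, he argued that the number of particles in an interval $\Delta x$ obeys the rule $\langle\Delta n^2\rangle\sim\Delta\bar N$. He concluded that self-averaging is lost only where $\Delta\bar N$ becomes small. The argument does not control the regular part of the correlations in fragmentation, nor the nonlinear terms in agglomeration.

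Other results on fluctuations in agglomeration include Gaussian limits at large volume [3], exact solutions for finite systems without a source [4], and a scaling relation for the correlation function that carries the mass current [5]. The work closest to the present one is by Foutel-Rodier, Lambert and Schertzer [6]. For the constant kernel with a source, they described the total number of clusters, and found the law of a typical cluster in the limit of a strong source. Negi, Pereira and Barma [7] computed the one-site mass distribution of a related model on a finite ring. The joint law of the masses does not seem to have been obtained.

For fragmentation, Haas constructed the steady state [8]. She also showed that the production of dust from a single particle changes from regular to singular at the exponent which is here $\beta=-2$, and related its random rate, in the regular case, to the small fragments [9]. Lack of self-averaging in another fragmentation model was found in [10].

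The purpose of this letter is to settle the rule of [2] directly from the stochastic dynamics, without linearization, for homogeneous fragmentation and for constant kernel agglomeration. The main result is the exact steady state of the second process, Eqn. (19). The result for fragmentation is Eqn. (11).

A sample will be the content of a well mixed volume $V$ at one instant. For the interval $B=[x,x+\Delta x)$, write $\Delta N$ for the number of particles in $B$, and:

$$\Delta n=\Delta N-\Delta\bar N,\qquad \epsilon=\frac{\Delta x}{x},\qquad F=\frac{\langle\Delta n^2\rangle}{\Delta\bar N}. \qquad (3)$$

*Binary fragmentation*

Take $\alpha(x\to y,x-y)=x^\beta f(y/x)$, with $f$ bounded, $f(z)=f(1-z)$ and $\int_0^1f=1$. Particles break independently, at rate $x^a$ with $a=\beta+1$. Mother particles of unit size enter at the times of a Poisson process of rate $J$. Throughout this section $0<\epsilon\le1$ and $x$ is small. The positive constants $c,C,A,M$, and the threshold on $x$, depend only on $f$ and $\beta$. The symbol $\asymp$ means equality up to such constants.

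Let $Z(t)$ be the number of particles in $B$ produced by one mother, a time $t$ after its entry. Let $m_y(t)$ be the mean of $Z(t)$ for a mother of size $y$, and let $q_y=\int_0^\infty m_y\,dt$. The steady state is the superposition of the independent families of all past mothers [8]. Hence:

$$\Delta\bar N=Jq_1,\qquad \langle\Delta n^2\rangle=J\int_0^\infty dt\,\langle Z(t)^2\rangle. \qquad (4)$$

Two distinct members of a family have a last common ancestor, whose two fragments evolve independently. If $R(dy)$ is the mean number of family members that ever have size in $dy$, this gives the exact formula:

$$F-1=\frac{2}{q_1}\int R(dy)\int_0^1dz\,f(z)\int_0^\infty dt\,m_{yz}(t)\,m_{y(1-z)}(t). \qquad (5)$$

In particular $F\ge1$.

To estimate $m_y$, use the tagged fragment method [11]: follow a point chosen uniformly in the mass of the mother. The particles containing it have sizes $X_0=y,X_1,X_2,\dots$ The steps $\ln(X_{k-1}/X_k)$ are independent, with density $g(s)=2e^{-2s}f(e^{-s})$, $s>0$, and mean $\mu$. A particle of size $w$ contains the point with probability $w/y$, so that:

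$$m_y(t)=y\sum_{k\ge0}\big\langle X_k^{-1}\,1_B(X_k)\,P_k(t)\big\rangle. \qquad (6)$$

Here $P_k(t)$ is the probability, given the sizes, that the point has seen exactly $k$ break-ups at time $t$. Since the lifetimes are exponential, $\int P_k\,dt=X_k^{-a}$ and $\int tP_k\,dt=X_k^{-a}\sum_{i\le k}X_i^{-a}$.

The renewal density $u=\sum_{k\ge1}g^{*k}$ satisfies $u=g+g*g+u*g*g$, where $g*g$ is continuous and decays exponentially. By the key renewal theorem [12, Ch. XI], $u$ is bounded and tends to $1/\mu$. Fix $M>2$ so that $u(s)\ge1/(2\mu)$ for $s\ge\ln(M/2)$. The measure $R$ consists of a unit atom at $y=1$ and the density $y^{-2}u(-\ln y)$.

The sum $\sum_{k\ge1}\mathrm{Prob}(X_k\in B)=\int_Bu(\ln(y/w))\,dw/w$ is at most $C\epsilon$, and is at least $c\epsilon$ when $y\ge Mx$. Therefore:

$$q_y\le C\epsilon\,y\,x^{-1-a}\quad(y\notin B),\qquad q_y\ge c\epsilon\,y\,x^{-1-a}\quad(y\ge Mx). \qquad (7)$$

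In particular $\Delta\bar N\asymp J\epsilon x^{-2-\beta}$, the constant current spectrum. For $y\in B$ one has $m_y\le1$ and $q_y\le Cx^{-a}$, while $m_y=0$ for $y<x$.

Two facts about the time dependence are needed. First, let $a\ne0$ and $y\ge Mx$. Boundedness of $u$ gives $\sum_i\langle X_i^{-a}1_{X_i\ge x}\rangle\le C(x^{-a}+y^{-a})$. Given $X_i$, the mean number of later visits to $B$ is at most $C\epsilon$. Eqns. (6-7) then give $\int tm_y\,dt\le C(x^{-a}+y^{-a})q_y$, and by Markov's inequality:

$$\int_0^{\tau_y}m_y\,dt\ge\frac{q_y}{2},\qquad \tau_y=A\max(x^{-a},y^{-a}). \qquad (8)$$

Second, the mother is still intact at time $s$ with probability $e^{-y^as}$. Hence, for all $a$ and $y$:

$$m_y(t+s)\ge e^{-y^as}m_y(t),\qquad\text{and, integrating in } s,\qquad m_y(t)\le y^aq_y. \qquad (9)$$

The upper bound on $F$ rests on the following estimate, valid for $y\ge x+\Delta x$:

$$m_y(t)\le C\epsilon\,\frac yx\,h\Big(\frac yx\Big),\qquad h(s)=\begin{cases}1,&a>0,\\ (1+\ln s)^{-1/2},&a=0,\\ s^a,&a<0.\end{cases} \qquad (10)$$

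For $a>0$ this follows from $P_k\le1$ in Eqn. (6), and for $a<0$ from Eqns. (7) and (9).

For $a=0$, one has $P_k=e^{-t}t^k/k!\le k^{-1/2}$, so it suffices to show that $\sum_kk^{-1/2}g^{*k}(s)\le C(1+s)^{-1/2}$. For $s\le1$ this holds because $u$ is bounded. For $s>1$, the terms with $k>\eta s$ sum to at most $(\eta s)^{-1/2}u(s)$. With $C_1=2\sup f$, one also has $g^{*k}(s)\le C_1^ks^{k-1}e^{-2s}/(k-1)!$. The remaining terms thus sum to at most $C_1^{\eta s}e^{-s}$, which is below $e^{-s/2}$ for small $\eta$.

Now call $y_1\ge y_2$ the two fragments in Eqn. (5), so that $y/2\le y_1\le y$.

If $y_1\in B$, only $y_2\in B$ contributes. There $R(dy)f(z)dz\le Cx^{-3}dy_1dy_2$, and the time integral is at most $Cx^{-a}$. This region adds at most $C\epsilon$ to $F-1$.

If $y_1\notin B$, bound $m_{y_1}$ by Eqn. (10) and integrate $m_{y_2}$ in time. The $z$ integral of $f(z)q_{y_2}$ is at most $C\epsilon yx^{-1-a}+C(\epsilon x/y)x^{-a}\le C\epsilon yx^{-1-a}$. Altogether:

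$$F-1\le C\epsilon\Big[1+\frac1x\int_{y\ge x}R(dy)\,y^2h(y/x)\Big]\le C\epsilon\,\Phi(x),\qquad \Phi(x)=\int_1^{1/x}h(s)\,ds.$$

The atom of $R$ is absorbed in $\Phi$ because $h$ is nonincreasing.

For the lower bound, note that $F\ge q_1^{-1}\int m_1^2\,dt$ by Eqn. (4).

If $a>0$, Eqn. (8) and the Schwarz inequality give $\int m_1^2\,dt\ge q_1^2/(4\tau_1)$. Hence $F\ge c\epsilon/x$.

If $a=0$, set $\ell=-\ln x$ and take $|t-\ell/\mu|\le\sqrt\ell$. With probability at least $3/4$, the number $k$ of break-ups is within $2\sqrt t$ of $t$. Since $g$ is bounded and has finite variance, $\sqrt k\,g^{*k}(k\mu+v\sqrt k)$ converges uniformly in $v$ to a normal density [12, Ch. XV]. Thus $g^{*k}(s)\ge c\ell^{-1/2}$ for these $k$ and $|s-\ell|\le\ln2$. It follows that $m_1(t)\ge c\epsilon x^{-1}\ell^{-1/2}$ over a time interval of length $2\sqrt\ell$. Hence $F\ge c\epsilon x^{-1}\ell^{-1/2}$.

If $a<0$, Eqns. (8-9) give $m_y(t)\ge q_ye^{-y^at}/(2\tau_y)$ for $y\ge Mx$ and $t\ge\tau_y=Ay^{-a}$. Choose $\eta>0$ with $\int_\eta^{1-\eta}f\ge1/2$. In Eqn. (5), keep only $\eta\le z\le1-\eta$, $Mx/\eta\le y\le1/M$ and $\tau_y\le t\le2\tau_y$. The time integral is then at least $cy^aq_{y_1}q_{y_2}\ge c\epsilon^2(y/x)^{2+a}x^{-a}$. Hence $F-1\ge c\epsilon\int_{M/\eta}^{1/(Mx)}s^ads\ge c\epsilon\Phi(x)$.

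Together with $F\ge1$, these bounds prove, uniformly in $0<\epsilon\le1$:

$$1\le F\le1+C\epsilon\Phi(x),\qquad F\asymp1+\epsilon\Phi(x),\qquad 
\Phi(x)\asymp\begin{cases}x^{-1},&\beta>-1,\\ x^{-1}|\ln x|^{-1/2},&\beta=-1,\\ x^{-2-\beta},&-2<\beta<-1,\\ |\ln x|,&\beta=-2,\\ 1,&\beta<-2.\end{cases} \qquad (11)$$

The rule of [2] therefore holds exactly when $\Delta x\lesssim x/\Phi(x)$. At fixed relative width, it holds down the whole cascade only for $\beta<-2$. The relative fluctuation is:

$$\frac{\langle\Delta n^2\rangle}{\Delta\bar N^2}\asymp\frac{x^{2+\beta}}{J}\Big[\frac1\epsilon+\Phi(x)\Big]. \qquad (12)$$

At fixed $\epsilon$ and $x\to0$, it vanishes for $\beta\ge-1$ and diverges for $\beta\le-2$. For $-2<\beta<-1$ it remains of order $1/J$, although $\Delta\bar N\to\infty$. Small occupation numbers are thus not the only cause of the loss of self-averaging.

For $\beta<-1$, this effect is not due to the noise of the source. Consider any stationary source of rate $J$, independent of the break-ups. Conditioning on the entry times gives $\langle\Delta n^2\rangle\ge J\int\mathrm{Var}\,Z(t)\,dt$. Since $Z(t)=0$ with probability at least $e^{-t}$, one has $\mathrm{Var}\,Z\ge e^{-t}m_1^2$, and Eqn. (8) gives $\int\mathrm{Var}\,Z\,dt\ge e^{-A}q_1^2/(4A)$. On the other hand, $\int m_1^2\,dt\le q_1^2$ by Eqn. (9). Hence $\int\mathrm{Var}\,Z\,dt\ge c\int\langle Z^2\rangle dt$, and the lower bound $F\ge c(1+\epsilon\Phi)$ holds for every such source.

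*Coalescence processes*

Consider the Marcus-Lushnikov process [13] with a constant kernel. Each pair of clusters merges at rate $K\propto V^{-1}$. Monomers enter as a Poisson process of rate $J\propto V$, and each cluster is removed at rate $r>0$. Set:

$$\Lambda=\frac{8J}{K},\qquad \nu=\frac{2r}{K}-1>-1. \qquad (13)$$

The system without a sink is included. Mark one of its clusters, and pass the mark on at each merger. The marked cluster grows without bound and absorbs each of the others at rate $K$. The unmarked clusters therefore form the process with $r=K$, that is $\nu=1$.

It is convenient to solve first a model with $Q$ cells, the Takayasu model [14] on a complete graph, with a sink. Each cell receives monomers at rate $J/Q$ and is emptied at rate $r$. Its whole content is moved to each other cell at rate $K/2$. The masses $x_1,\dots,x_Q$ form an irreducible Markov chain with bounded rates.

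Write the generating function $G=\langle\prod_iz_i^{x_i}\rangle$ in the variables $\lambda_i=(J/Q)(1-z_i)$. Moving cell $l$ onto cell $i$ replaces $\lambda_l$ by $\lambda_i$, and emptying it replaces $\lambda_l$ by $0$. A probability distribution is therefore the steady state if and only if:

$$-\sum_l\lambda_lG+\frac K2\sum_l\sum_{i\ne l}\big[G|_{\lambda_l\to\lambda_i}-G\big]+r\sum_l\big[G|_{\lambda_l\to0}-G\big]=0. \qquad (14)$$

Look for a solution in which independent geometric masses are placed in the cells in random order:

$$G=\frac1{Q!}\sum_\sigma T_\sigma,\qquad T_\sigma=\prod_i\phi_{\sigma(i)}(\lambda_i),\qquad \phi_k(\lambda)=\frac{b_k}{b_k+\lambda}. \qquad (15)$$

Here $\sigma$ runs over the permutations, and the $b_k>0$ are distinct. The factor $\phi_k$ generates a geometric law on $\{0,1,\dots\}$ with mean $J/(Qb_k)$. This form was suggested by an analogy with random Jacobi matrices whose spectral measures are Dirichlet processes [15]; the proof does not use the analogy.

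Two elementary identities hold:

$$-\lambda\phi_k=b_k(\phi_k-1),\qquad \phi_k\phi_{k'}=\frac{b_{k'}}{b_{k'}-b_k}\phi_k+\frac{b_k}{b_k-b_{k'}}\phi_{k'}. \qquad (16)$$

Let $T_{\sigma,l}$ be $T_\sigma$ with the factor of cell $l$ omitted. Then $T_\sigma|_{\lambda_l\to0}=T_{\sigma,l}$, and the first identity gives $-\lambda_lT_\sigma=b_{\sigma(l)}(T_\sigma-T_{\sigma,l})$.

Apply the second identity to $T_\sigma|_{\lambda_l\to\lambda_i}$. Its two terms are interchanged when $\sigma(i)$ and $\sigma(l)$ are interchanged, so they have the same sum over $\sigma$:

$$G|_{\lambda_l\to\lambda_i}=\frac1{Q!}\sum_\sigma\frac{2b_{\sigma(l)}}{b_{\sigma(l)}-b_{\sigma(i)}}\,T_{\sigma,l}. \qquad (17)$$

Substitute in Eqn. (14), and use $\sum_k\sum_{k'\ne k}b_k/(b_k-b_{k'})=Q(Q-1)/2$ in the coefficient of $T_\sigma$. The left hand side becomes:

$$\frac1{Q!}\sum_\sigma\sum_lE_{\sigma(l)}\,(T_\sigma-T_{\sigma,l}),\qquad E_k=b_k-r-K\sum_{k'\ne k}\frac{b_k}{b_k-b_{k'}}. \qquad (18)$$

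The conditions $E_k=0$ are Stieltjes' equations for the zeros of a Laguerre polynomial [16, §6.7]. Indeed, $p=L_Q^{(\nu)}$ has simple positive zeros $\xi_1<\dots<\xi_Q$, and satisfies $\xi p''+(\nu+1-\xi)p'+Qp=0$. At a zero, $p''/p'=2\sum_{k'\ne k}(\xi_k-\xi_{k'})^{-1}$. Hence all the $E_k$ vanish for $b_k=K\xi_k/2$.

This solves the cell model. Its steady state is a random permutation of independent geometric masses, with means $\theta_k^{(Q)}=2J/(KQ\xi_k)$.

Now let $Q\to\infty$. One has $Q\xi_k\to j_{\nu,k}^2/4$, where $j_{\nu,k}$ is the $k$-th positive zero of the Bessel function of order $\nu$ [16, §8.1]. Thus $\theta_k^{(Q)}\to\theta_k=\Lambda/j_{\nu,k}^2$. The sum rules $\sum_k\xi_k^{-1}=Q/(\nu+1)$ and $\sum_kj_{\nu,k}^{-2}=1/(4\nu+4)$ [17] show that both sequences sum to $J/r$. By Scheffé's lemma, $\sum_k|\theta_k^{(Q)}-\theta_k|\to0$, with $\theta_k^{(Q)}=0$ for $k>Q$. Two geometric variables can be coupled so as to differ with probability at most the difference of their means. The law of the unordered list of nonzero masses therefore converges in total variation.

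This list is itself a Markov chain. When it holds $\mathcal N$ clusters, pairs merge at rate $K$, clusters leave at rate $r$, new monomers appear at rate $J(1-\mathcal N/Q)$, and each cluster gains a monomer at rate $J/Q$. The balance equation for such a state involves only states with at most $\mathcal N+1$ clusters. On those states the rates are bounded, and converge uniformly to the Marcus-Lushnikov rates. The limit law therefore satisfies the Marcus-Lushnikov balance equations.

That process is irreducible. It does not explode, since each merger or removal uses up an initial or an injected cluster. The limit law is thus its unique steady state, and is approached from any initial state.

One obtains the main result. *For all $J,K,r>0$, the cluster masses in the steady state are distributed as the nonzero terms of a sequence of independent variables $Y_1,Y_2,\dots$, with:*

$$\mathrm{Prob}(Y_k\ge x)=\rho_k^{\,x}\quad(x=0,1,2,\dots),\qquad \rho_k=\frac{\Lambda}{\Lambda+j_{\nu,k}^2}. \qquad (19)$$

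As a check, the total number of clusters has generating function $\prod_k(1-\rho_k+\rho_ks)=s^{-\nu/2}I_\nu(\sqrt{\Lambda s})/I_\nu(\sqrt\Lambda)$. This is the stationary law of the chain with birth rate $J$ and death rate $r\mathcal N+K\mathcal N(\mathcal N-1)/2$, as it must be.

Eqn. (19) has three consequences.

A: The count in any interval is a sum of independent variables equal to 0 or 1. With $p_k=\rho_k^x-\rho_k^{x+\Delta x}$:

$$\langle s^{\Delta N}\rangle=\prod_k(1-p_k+p_ks),\qquad F=1-\frac{\sum_kp_k^2}{\sum_kp_k}. \qquad (20)$$

Each $p_k$ has the form $w-w^{1+\epsilon}$ with $0<w<1$. Maximizing over $w$ gives:

$$1-\epsilon(1+\epsilon)^{-1-1/\epsilon}\le F<1. \qquad (21)$$

Thus $F\ge1-\epsilon/e$ always, and $F\ge3/4$ for $\epsilon\le1$. These bounds hold at every size and volume, including those where Eqn. (2) fails. By the Berry-Esseen theorem [12, Ch. XVI], for $\epsilon\le1$ the distribution function of the standardized count differs from the Gaussian one by at most an absolute constant times $\Delta\bar N^{-1/2}$.

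The constant kernel belongs to the deposition dominated class of [2], for which $F\to0$ was predicted at fixed $\Delta x$ and $x\to\infty$. Eqn. (21) shows that the limit is 1.

B: The correlations are fixed by the mean spectrum $\bar N(x)=\sum_k(1-\rho_k)\rho_k^x$. By independence, $\langle n(x)n(y)\rangle=\delta_{xy}\bar N(x)-\sum_k(1-\rho_k)^2\rho_k^{x+y}$, that is:

$$\langle n(x)n(y)\rangle=\delta_{xy}\bar N(x)-\big[\bar N(x+y)-\bar N(x+y+1)\big]. \qquad (22)$$

The regular part is negative, and depends only on the sum of the two sizes.

The exact equation for the mean is Eqn. (2) with each product $\bar N(x)\bar N(y)$ replaced by $\langle N(x)N(y)\rangle-\delta_{xy}\bar N(x)$. Eqn. (22) closes it:

$$\frac K2\sum_{y=1}^{x-1}\bar N(y)\bar N(x-y)-K\bar N(x)\sum_{y\ge1}\bar N(y)-r\bar N(x)+J\delta_{x1}=\frac K2\big[(x-1)\bar N(x)-(x+1)\bar N(x+1)\big]. \qquad (23)$$

The right hand side is the entire error of the mean field approximation.

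C: In the constant current range, $F$ has a universal limit. Let $S(x)=\sum_k\rho_k^x$ be the mean number of clusters of size at least $x$. Then:

$$\sum_kp_k=S(x)-S(x+\Delta x),\qquad \sum_kp_k^2=S(2x)-2S(2x+\Delta x)+S(2x+2\Delta x).$$

At fixed $\nu$, one has $j_{\nu,k}=\pi k+O(1)$ [17]. The terms of $S$ are values of a decreasing function bounded by 1, so the sum differs from an integral by $O(1)$, uniformly in $x\ge1$ and $\Lambda$:

$$S(x)=\frac{\sqrt\Lambda}{\pi}\int_0^\infty\frac{ds}{(1+s^2)^x}+O(1)=\sqrt{\frac{\Lambda}{4\pi}}\;\frac{\Gamma(x-\frac12)}{\Gamma(x)}+O(1). \qquad (24)$$

For $x\to\infty$ and $x/\Lambda\to0$, at fixed $\epsilon$ and $\nu$, it follows that:

$$F\to1-\frac{2^{-1/2}-2(2+\epsilon)^{-1/2}+(2+2\epsilon)^{-1/2}}{1-(1+\epsilon)^{-1/2}}. \qquad (25)$$

This is about $0.82$ for an octave, and tends to $1-2^{-1/2}$ for very wide intervals.

Taking $\Lambda\to\infty$ first and then large sizes, Eqns. (22) and (24) give the usual spectrum $\bar N(x)\simeq(J/2\pi K)^{1/2}x^{-3/2}$. For $x\ne y$ they give $\langle n(x)n(y)\rangle\simeq-\frac32(J/2\pi K)^{1/2}(x+y)^{-5/2}$. This determines the scaling function left unspecified in [2].

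The constant current range ends at $x\sim\Lambda\propto V^2$. As $\Lambda\to\infty$ at fixed $\nu$, the $Y_k/\Lambda$ become independent exponential variables with rates $j_{\nu,k}^2$. The largest mass obeys:

$$\mathrm{Prob}\big(\max_kY_k<s\Lambda\big)\to\prod_k\big(1-e^{-sj_{\nu,k}^2}\big). \qquad (26)$$

The limit can be taken inside the product because $\rho_k^{s\Lambda}\le(1+sj_{\nu,k}^2)^{-1}$ for $s\Lambda\ge1$.

To conclude, the two processes depart from the statistics of uncorrelated events in opposite directions. Fragments share ancestors, so that $F\ge1$, and the excess grows without bound down the cascade unless $\beta<-2$. With a constant kernel, agglomeration always gives $F<1$, and the cluster masses are exactly independent, though not identically distributed. Since the rates ignore the masses, this independence extends to a source of independent random masses with any common law: each $Y_k$ is replaced by a sum of $Y_k$ such masses.

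All the results concern equal times. For fragmentation with $\beta\ge-1$, the Poisson source contributes to the variance, and a more regular source may give other exponents. For agglomeration, nothing has been proved about mass dependent kernels. Some of these lead to collective oscillations already in the mean field equation [18], so Eqn. (21) should not be expected to hold for all of them.
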